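\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{condition}[proposition]{Condition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{The Complexity of Rare Event Simulation for Systems of Slow-Fast Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the cost of estimating rare event quantities to a given relative error for small noise slow-fast systems whose fast component has arbitrarily large dimension. Let $\epsilon$ be the strength of the noise, $\delta$ the scale separation parameter and $m$ the slow dimension. Suppose that the fast noise is additive and that the fast drift is dissipative up to a bounded perturbation in the range of that noise. We prove that the weighted ensemble method, with bins in the slow variable alone, attains relative error $\eta$ with $C\eta^{-2}\epsilon^{-m-2}e^{C\delta/\epsilon}$ short trajectories. The constant $C$ does not depend on the fast dimension, and the method uses no subsolution and no cell problem. Conversely, every algorithm needs $e^{c\delta/\epsilon}$ steps in the worst case, even to approximate the exponential decay rate. The problem therefore has polynomial complexity, uniformly in the fast dimension, exactly when $\delta=O(\epsilon\log(1/\epsilon))$. For periodic elliptic systems of fixed dimension we obtain polynomial cost in all three regimes of interaction.
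\end{abstract}

\textbf{Keywords}: rare events, Monte Carlo, weighted ensemble, slow-fast motion, curse of dimensionality.

\textbf{AMS}: 65C05, 60F10, 60H10, 65Y20

\section{Introduction}

We study a process $Z=(X,Y)$ with values in $\R^{m}\times\R^{n}$, started at $z_0=(x_0,y_0)$, that solves
\begin{equation}\label{Eq:Main}
\begin{aligned}
dX_s&=\Big[\frac{\epsilon}{\delta}b(X_s,Y_s)+c(X_s,Y_s)\Big]ds+\sqrt{\epsilon}\,\sigma(X_s,Y_s)\,dW_s,\\
dY_s&=\frac1\delta\Big[\frac{\epsilon}{\delta}f(X_s,Y_s)+g(X_s,Y_s)\Big]ds+\frac{\sqrt{\epsilon}}{\delta}\,\tau(X_s,Y_s)\,dW_s .
\end{aligned}
\end{equation}
Here $W$ is a Wiener process of any finite dimension. This is the system of Spiliopoulos \cite{S13}, with his two driving noises merged into one. Put $\gamma=\epsilon/\delta$. As in \cite{S13}, Regimes 1, 2 and 3 are the cases in which $\gamma$ tends to infinity, to a positive constant, and to zero. The task is to estimate
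\begin{equation}\label{Eq:Target}
\theta(h)=\E\, e^{-h(X_T)/\epsilon}\qquad\text{or}\qquad \PP(X_T\in A)
\end{equation}
with small \emph{relative} error. Plain Monte Carlo typically needs a number of samples that is exponential in $1/\epsilon$.

For periodic fast motion, asymptotically optimal importance sampling schemes were constructed in \cite{DSW,S13} by the subsolution method of Dupuis and Wang \cite{DW}. Random environments are considered in \cite{S15}, and \cite{S17} is a survey. These schemes take two inputs. One is a subsolution of the homogenized Hamilton-Jacobi-Bellman (HJB) equation. The other is a smooth solution of a cell problem, which in Regimes 2 and 3 is a nonlinear eigenvalue problem in the $n$ fast variables, to be solved for each slow position and momentum. The work of computing these inputs is not counted, and for large $n$ grid methods cannot provide them. Moreover, the resulting guarantee is only that $e^{o(1/\epsilon)}$ samples suffice. So a basic question remains. How hard is it to estimate (\ref{Eq:Target}) when nothing is known beyond the equations?

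We answer this question for a class of fully coupled systems that includes discretized stochastic partial differential equations as fast motions (Condition \ref{C:Diss}). Let $\mathcal C(\epsilon,\delta)$ be the least number of coefficient evaluations and short trajectories with which an algorithm can estimate $\theta(h)$ within a factor $2$, in the worst case over the class and over all fast dimensions $n$. Our main result is that
\begin{equation}\label{Eq:Complexity}
\log \mathcal C(\epsilon,\delta)\asymp \frac{\delta}{\epsilon}+\log\frac1\epsilon .
\end{equation}
Thus Regimes 1 and 2 have polynomial complexity and no curse of dimensionality in the fast variable. Regime 3 becomes intractable once $\delta/\epsilon$ outgrows $\log(1/\epsilon)$.

The upper bound (Theorem \ref{T:Diss}) is attained by the weighted ensemble method of Huber and Kim \cite{HK} in its simplest form: bin the slow variable and keep equally many particles in each occupied bin. One run serves for all $h$ and $A$. The lower bound (Theorem \ref{T:Lower}) applies to every algorithm, including importance sampling once the computation of its control is counted. For periodic elliptic systems of fixed dimension, Theorem \ref{T:Per} gives polynomial cost in every regime.

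The reason why the cell problem can be dispensed with is the following. The function $-\epsilon\log\theta(h)$ of the initial point is expected to equal a function of $x$ plus $\delta$ times a corrector. A change of measure uses its gradient in the fast directions, to which the corrector contributes at order one. Resampling is sensitive only to its values, which the corrector changes by $O(\delta)$. Turning this into a bound that is free of $n$ takes some work, because two particles in the same bin are typically at distance of order $\sqrt n$. We use three tools:
\begin{enumerate}
\item a second moment inequality that asks only for concentration inside bins (Lemma \ref{L:Var});
\item a dimension-free gradient bound for the prelimit HJB equation (Lemma \ref{L:Grad});
\item Gaussian concentration under the zero-variance change of measure (Subsection \ref{SS:Laplace}).
\end{enumerate}

Let us relate this to earlier work. For a single scale, vanishing relative error is obtained in \cite{VW} from the solution of the limiting control problem; see \cite{LRSS} for recent schemes based on the optimal path. The efficiency of classical splitting is tied to a subsolution property of the importance function \cite{DD}, and the same is true of adaptive multilevel splitting \cite{CMR}. Cheng and Weare \cite{CW} prove polynomial sample complexity for rare event statistics of finite Markov chains. Their bound is polynomial in the number of states, which for a discretization of (\ref{Eq:Main}) is exponential in $n$. The unbiasedness of weighted ensemble and its martingale variance decomposition are known \cite{ZJZ,Ar,WAS}. Lemma \ref{L:Var} is in the spirit of the coalescent expansion of C\'erou, Del Moral and Guyader \cite{CDG}. Absorbing a non-dissipative drift into the noise is the idea behind generalized couplings \cite{HMS}, and hiding a bump from an oracle is a classical device \cite{NY}. We know of no published polynomial bound for (\ref{Eq:Target}) that is uniform in the fast dimension.

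Section \ref{S:Notation} lists the assumptions and Section \ref{S:WE} describes the estimator. Sections \ref{S:Diss} and \ref{S:Lower} prove the two halves of (\ref{Eq:Complexity}). Section \ref{S:Per} treats periodic systems, and Section \ref{S:Examples} contains examples.

\section{Notation and assumptions}\label{S:Notation}

We write $|\cdot|$ for the Euclidean norm and the operator norm, and $\|\cdot\|_2$ for the $L^2$ norm of a random variable. We fix $\Lambda\ge1$ and $T>0$ and let $\epsilon,\delta\in(0,1]$. The coefficients may depend on $\epsilon$ and $\delta$, as long as the bounds below hold. Let $\mathcal H_\Lambda$ be the set of $\Lambda$-Lipschitz functions $h:\R^m\to[0,\Lambda]$.

For ease of notation, $K=T/\epsilon$ is an integer. In general one replaces $\epsilon$ by $T/\lceil T/\epsilon\rceil$ and absorbs the ratio into $h$ and the coefficients.

\begin{condition}[dissipative fast motion]\label{C:Diss}
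The matrix $\tau$ is constant with $|\tau|\le\Lambda$, and
\[
\gamma f+g=(1+\gamma)F+\tau G ,
\]
where the following hold.
\begin{enumerate}
\item $\langle F(x,y)-F(x,y'),y-y'\rangle\le-\Lambda^{-1}|y-y'|^2$ and $|F(x,y)-F(x',y)|\le\Lambda|x-x'|$.
\item The functions $\gamma b+c$, $\sigma$ and $G$ are bounded by $\Lambda$ and $\Lambda$-Lipschitz in $(x,y)$.
\item These functions and $F$ are smooth, and their derivatives of every positive order are bounded. The size of these bounds plays no role.
\end{enumerate}
\end{condition}

No ellipticity is assumed, the slow and fast noises may be correlated, and the trace of $\tau\tau^T$ may be arbitrarily large. The term $G$ allows several stable fast equilibria in Regimes 2 and 3. In Regime 1, item (2) excludes the singular slow drift, which is covered by Condition \ref{C:Per} below.

For probabilities of sets we ask the slow motion to have some noise of its own.

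\begin{condition}\label{C:Own}
We have $\sigma\Pi\sigma^T\ge\Lambda^{-1}I$, where $\Pi$ is the orthogonal projection onto the kernel of $\tau$.
\end{condition}

A Borel set $A\subset\R^m$ is called \emph{thick} if each of its points is within distance $\Lambda\epsilon$ of the center of a ball of radius $\epsilon/\Lambda$ contained in $A$. A fixed set with a uniform interior cone property is thick for large $\Lambda$.

\begin{condition}[periodic fast motion]\label{C:Per}
All coefficients are bounded by $\Lambda$, locally Lipschitz, and $1$-periodic in each coordinate of $y$. The matrix $\Sigma=\binom{\sigma}{\tau}$ satisfies $\Sigma\Sigma^T\ge\Lambda^{-1}I$. If $\gamma>2\Lambda$, the equation
\[
f\cdot\nabla_y\chi+\tfrac12\tau\tau^T:\nabla_y^2\chi=-b
\]
has a periodic $C^2$ solution that is bounded by $\Lambda$, together with its derivatives up to order two.
\end{condition}

For smooth coefficients, the last requirement is the usual centering condition on $b$ \cite[Condition 2.2]{S13}. The function $\chi$ appears only in a proof. Our ellipticity assumption is stronger than that of \cite{S13}, where $\sigma\sigma^T$ and $\tau\tau^T$ are only separately nondegenerate.

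\begin{definition}
A \emph{call} is one of the following operations:
\begin{enumerate}
\item an evaluation, at one point, of the coefficients and the payoff and of any of their derivatives;
\item an exact simulation of a path of (\ref{Eq:Main}), from a chosen point, for a time at most $\epsilon$.
\end{enumerate}
The cost of an algorithm is its maximal number of calls.
\end{definition}

A simulation call spans $O(1+\gamma^2)$ relaxation times of the fast motion. In Regime 1 its numerical price therefore grows with $\gamma$, as it does for plain Monte Carlo and for importance sampling. We do not discuss time discretization.

\section{The weighted ensemble estimator}\label{S:WE}

Let $P$ be the transition kernel of $Z$ over time $\epsilon$. We partition the state space into finitely many \emph{bins}. The regular bins are the sets $B\times\R^n$, where $B$ is a cube of side $\epsilon$, centered at a point of $\epsilon\mathbb Z^m$, that meets $\{|x-x_0|\le R\}$. The rest of the space is a single bin $O$.

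Start from $\hat\mu_0=\delta_{z_0}$. Given $\hat\mu_k$, do the following independently for each bin $B$ with $\hat\mu_k(B)>0$. Draw $N$ independent points from $\hat\mu_k(\cdot\,|B)$, run each of them independently for time $\epsilon$, and give each end point the weight $\hat\mu_k(B)/N$. The resulting probability measure is $\hat\mu_{k+1}$. The estimator of $\E\Phi(X_T)$ is $\hat\mu_K(\Phi)$. For fixed $R$ its cost is $O(N\epsilon^{-m-1})$.

\begin{lemma}\label{L:Var}
The estimator is unbiased. Let $0\le\Phi\le V_K\le1$ and put $V_k=P^{K-k}V_K$. Suppose that $P^k(z_0,O)\le V_0(z_0)^2$ for $k<K$. Suppose also that, for some $\mathcal M\ge1$, all $z$ and all $0\le k\le l<K$,
\begin{equation}\label{Eq:Key}
\sum_{B\ne O}P^{l-k}1_B(z)\;P^{l-k}\big(1_B\,P(V_{l+1}^2)\big)(z)\le \mathcal M\,V_k(z)^2 .
\end{equation}
If $N\ge \mathcal MK$, then
\[
\Var\hat\mu_K(\Phi)\le \frac{6\mathcal MK}{N}\,V_0(z_0)^2 .
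\]
\end{lemma}

\begin{proof}
Given the first $k$ steps, $\hat\mu_{k+1}(\varphi)$ has mean $\hat\mu_k(P\varphi)$. This proves unbiasedness. Put
\[
\mathcal S_k(\varphi)=\sum_B\hat\mu_k(B)\,\hat\mu_k(1_BP\varphi).
\]
For bounded $\varphi,\varphi'\ge0$, the conditional covariance of $\hat\mu_{k+1}(\varphi)$ and $\hat\mu_{k+1}(\varphi')$ is at most $N^{-1}\mathcal S_k(\varphi\varphi')$. Since $k\mapsto\hat\mu_k(P^{l-k}\varphi)$ is a martingale,
\begin{equation}\label{Eq:Cov}
\Cov\big(\hat\mu_l(\varphi),\hat\mu_l(\varphi')\big)\le\frac1N\sum_{k<l}\E\,\mathcal S_k\big(P^{l-k-1}\varphi\cdot P^{l-k-1}\varphi'\big).
\end{equation}

Let $s_l=\E\,\mathcal S_l(V_{l+1}^2)$. The bin $O$ contributes at most $\E\hat\mu_l(O)\le V_0(z_0)^2$ to $s_l$. For a regular bin $B$, apply (\ref{Eq:Cov}) with $\varphi=1_B$ and $\varphi'=1_BP(V_{l+1}^2)$. Sum over $B$, and use (\ref{Eq:Key}) both for the products of the means and inside $\mathcal S_k$. This gives
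\[
s_l\le 2\mathcal MV_0(z_0)^2+\frac{\mathcal M}{N}\sum_{k<l}s_k .
\]
Hence $s_l\le2\mathcal M(1+\mathcal M/N)^lV_0(z_0)^2\le6\mathcal MV_0(z_0)^2$. Finally $P^{K-k-1}\Phi\le V_{k+1}$, so (\ref{Eq:Cov}) yields $\Var\hat\mu_K(\Phi)\le N^{-1}\sum_{k<K}s_k$.
\end{proof}

\section{Dimension-free bounds for dissipative fast motion}\label{S:Diss}

\begin{theorem}\label{T:Diss}
Assume Condition \ref{C:Diss}. There is a constant $C$, depending only on $\Lambda$, $T$ and $m$, with the following property. Let $\eta\in(0,1]$, $R\ge C$ and
\[
N\ge C\eta^{-2}\epsilon^{-1}e^{C\delta/\epsilon}.
\]
\begin{enumerate}
\item For every $h\in\mathcal H_\Lambda$ and every Borel function $0\le\Phi\le e^{-h/\epsilon}$,
\[
\Var\hat\mu_K(\Phi)\le\eta^2\,\theta(h)^2 .
\]
\item If Condition \ref{C:Own} holds and $\epsilon\le1/C$, then for every thick set $A$ with $\PP(X_T\in A)\ge e^{-\Lambda/\epsilon}$,
\[
\Var\hat\mu_K(1_A)\le\eta^2\,\PP(X_T\in A)^2 .
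\]
\end{enumerate}
In particular, relative error $\eta$ is attained at cost $O(\eta^{-2}\epsilon^{-m-2}e^{C\delta/\epsilon})$, uniformly in $n$ and $z_0$.
\end{theorem}

As $\delta\to0$, this cost is $e^{o(1/\epsilon)}$. The method is thus asymptotically optimal in all three regimes, with all of its work counted. In the rest of this section $C$ denotes constants that depend only on $\Lambda$, $T$ and $m$.

\subsection{Gradient bounds for the prelimit HJB equation}
Mollifying $h$ at scale $\epsilon$ changes $e^{-h/\epsilon}$ by a factor of at most $e^\Lambda$. So we may assume that $h$ is smooth with bounded derivatives. Then $V(t,z)=\E_z e^{-h(X_{T-t})/\epsilon}$ is a classical solution of the backward equation, with bounded first and second space derivatives \cite[Chapter 5]{Fr}. Set
\[
v=-\epsilon\log V\in[0,\Lambda],\qquad u=-\sigma^T\nabla_xv-\delta^{-1}\tau^T\nabla_yv,\qquad \bar c=\gamma b+c-\sigma G .
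\]
For a bounded progressively measurable control $a$, consider
\begin{equation}\label{Eq:Controlled}
dX=(\bar c+\sigma a)\,ds+\sqrt\epsilon\,\sigma\,dW,\qquad
dY=\frac1\delta\big[(1+\gamma)F+\tau a\big]ds+\frac{\sqrt\epsilon}{\delta}\tau\,dW .
\end{equation}
The feedback $a=G$ gives back (\ref{Eq:Main}).

We recall the logarithmic transformation \cite{FS}. If $\mathcal L$ is the generator of (\ref{Eq:Main}), then $(\partial_t+\mathcal L)v=\frac12|u|^2$. By It\^o's formula, a solution of (\ref{Eq:Controlled}) with $Z_t=z$ satisfies, for $t\le t'\le T$,
\begin{equation}\label{Eq:Verif}
v(t,z)\le\E\Big[\frac12\int_t^{t'}|a_s-G(Z_s)|^2ds+v(t',Z_{t'})\Big].
\end{equation}
Equality holds for the feedback $a=G+u$, and we call the corresponding solution the \emph{optimal process}. Under (\ref{Eq:Main}) we have $dV=\epsilon^{-1/2}Vu\cdot dW$. By Girsanov's theorem, the law $\Q$ of the optimal process thus has density $V(t',Z_{t'})/V(t,z)$ on $[t,t']$ with respect to the law of (\ref{Eq:Main}).

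The relaxation time $t_*=\Lambda\delta/(1+\gamma)$ satisfies
\begin{equation}\label{Eq:Scales}
t_*\le\Lambda\delta,\qquad \epsilon t_*\le\Lambda\delta^2 .
\end{equation}
Let $Y,Y'$ solve the second equation of (\ref{Eq:Controlled}) with the same $W$, with controls $a,a'$, and with any continuous processes $X,X'$ as first argument of $F$. The noise cancels in the difference, and dissipativity gives
\begin{equation}\label{Eq:Contr}
|Y_s-Y'_s|\le e^{-(s-t)/t_*}|Y_t-Y'_t|+\int_t^se^{-(s-r)/t_*}\Big(\frac{\Lambda^2}{t_*}|X_r-X'_r|+\frac\Lambda\delta|a_r-a'_r|\Big)dr .
\end{equation}

\begin{lemma}\label{L:Grad}
We have $|\nabla_xv|\le C$ and $|\nabla_yv|\le C\delta$. Consequently $|u|\le C$.
\end{lemma}

\begin{proof}
\emph{Step 1: total energy.} Let $Z$ be the optimal process from $(t,z)$, with control $a$. The equality in (\ref{Eq:Verif}) and the Markov property give $\E[\int_s^T|u|^2\,|\,\mathcal F_s]\le2\Lambda$ for all $s$. By Khasminskii's lemma,
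\begin{equation}\label{Eq:Khas}
\E\exp\Big(\frac1{4\Lambda}\int_t^T|u|^2ds\Big)\le2 .
\end{equation}
Put $\Xi_s=\int_t^s(1+|a_r|)dr$. Since $\Xi_T\le C+(T\int_t^T|u|^2)^{1/2}$, we have $\PP(\Xi_T\ge r)\le Ce^{-r^2/C}$.

\emph{Step 2: comparison of two starting points.} Write $z=(x,y)$. Let $Z'$ solve (\ref{Eq:Controlled}) from $(t,z')$, where $z'=(x',y')$, with the same noise and the same control process $a$. Define
\[
D_s=\sup_{t\le r\le s}|X_r-X'_r|,\qquad \rho_s=\min\big(1,e^{-(s-t)/t_*}|y-y'|\big).
\]
By (\ref{Eq:Contr}), the values of $\bar c$, $\sigma$ and $G$ at $Z_s$ and at $Z'_s$ differ by at most $C(D_s+\rho_s)$. Let
\[
\Delta=|x-x'|+\Big\|\int_t^T\rho\,d\Xi\Big\|_2+\Big(\epsilon\int_t^T\rho_s^2\,ds\Big)^{1/2}.
\]
For $\varsigma>0$, let $s_j=T\wedge\inf\{s:\Xi_s\ge j\varsigma\}$. On $[s_j,s_{j+1}]$ both $s$ and $\Xi_s$ increase by at most $\varsigma$. The equation for $X-X'$ and Doob's inequality therefore give
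\[
\|D_{s_{j+1}}\|_2\le\|D_{s_j}\|_2+C(\varsigma+\sqrt\varsigma)\,\|D_{s_{j+1}}\|_2+C\Delta .
\]
Fix $\varsigma$ so that $C(\varsigma+\sqrt\varsigma)\le\frac12$. Then $\|D_{s_j}\|_2\le C2^j\Delta$. On the event $\{j\varsigma\le\Xi_T<(j+1)\varsigma\}$ we have $s_{j+1}=T$. Hence
\[
\E\big[(1+\Xi_T)D_T\big]\le C\Delta\sum_{j\ge0}(1+j)\,2^j\,\PP(\Xi_T\ge j\varsigma)^{1/2}\le C\Delta .
\]
The running costs of $Z$ and $Z'$ in (\ref{Eq:Verif}) differ by at most $C(1+|a_s|)(D_s+\rho_s)$, and their terminal costs differ by at most $\Lambda D_T$. We conclude that $v(t,z')-v(t,z)\le C\Delta$.

\emph{Step 3: a modulus in terms of the local energy.} Define
\[
\mathcal E=\sup_{t,z}\E\int_t^{(t+t_*)\wedge T}|u|^2ds\le2\Lambda,\qquad \omega=1+\frac{\sqrt{t_*\mathcal E}}{\delta},\qquad\phi(r)=\min(r,\sqrt r),
\]
where the expectation refers to the optimal process from $(t,z)$.

Split $[t,T]$ into windows of length $t_*$, numbered by $j\ge0$. By the Cauchy-Schwarz inequality and the Markov property, the increment of $\Xi$ over a window has $L^2$ norm at most $Ct_*+\sqrt{t_*\mathcal E}\le C\delta\omega$. On window $j$ we have $\rho\le e^{-j/2}\phi(|y-y'|)$. Summing over $j$ and using (\ref{Eq:Scales}), we get $\Delta\le|x-x'|+C\delta\omega\,\phi(|y-y'|)$. By symmetry,
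\begin{equation}\label{Eq:Modulus}
|v(t,z)-v(t,z')|\le C|x-x'|+C\delta\omega\,\phi(|y-y'|).
\end{equation}

\emph{Step 4: the bound on $\omega$.} Put $t'=(t+t_*)\wedge T$. Let $Z^0$ solve (\ref{Eq:Controlled}) from $(t,z)$ with control $0$ and with the same noise as $Z$. Applying (\ref{Eq:Verif}) to both processes gives
\[
\frac12\E\int_t^{t'}|u|^2ds=v(t,z)-\E v(t',Z_{t'})\le Ct_*+\E\big[v(t',Z^0_{t'})-v(t',Z_{t'})\big].
\]
We have $\E\int_t^{t'}|a|\,ds\le C\delta\omega$. Since $\bar c$ and $\sigma$ are bounded,
\[
\E\sup_{[t,t']}|X-X^0|\le C\big(t_*+\delta\omega+\sqrt{\epsilon t_*}\big)\le C\delta\omega .
\]
Then (\ref{Eq:Contr}) gives $\E|Y_{t'}-Y^0_{t'}|\le C\omega$, and so $\E\,\phi(|Y_{t'}-Y_{t'}^0|)\le C\sqrt\omega$. By (\ref{Eq:Modulus}) we obtain $\mathcal E\le C\delta\omega^{3/2}$. Therefore
\[
(\omega-1)^2=\frac{t_*\mathcal E}{\delta^2}\le C\omega^{3/2},
\]
which forces $\omega\le C$. As $\phi(r)\le r$, the lemma follows from (\ref{Eq:Modulus}).
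\end{proof}

The sublinear growth of $\phi$ is what closes the argument. A Lipschitz modulus would give only $(\omega-1)^2\le C\omega^2$.

\subsection{Proof of Theorem \ref{T:Diss}(1)}\label{SS:Laplace}
We apply Lemma \ref{L:Var} with $V_k=V(k\epsilon,\cdot)$. The slow drift and $\sigma$ are bounded. Hence, for large $R$,
\[
P^k(z_0,O)\le e^{-2\Lambda/\epsilon}\le V_0(z_0)^2 .
\]
It remains to prove (\ref{Eq:Key}) with $\mathcal M=Ce^{C\delta/\epsilon}$.

Since $dV=\epsilon^{-1/2}Vu\cdot dW$ and $|u|\le C$, we have $P(V_{l+1}^2)\le CV_l^2$. Fix $z=(x,y)$ and $k\le l$, and put $t=l\epsilon$. Let $Z$ be the optimal process from $(k\epsilon,z)$, and write $\E_\Q$ for expectations that refer to it. For bounded $\varphi$,
\[
P^{l-k}\varphi(z)=V_k(z)\,\E_\Q\big[\varphi(Z_t)/V_l(Z_t)\big].
\]
It is therefore enough to show that
\begin{equation}\label{Eq:Goal}
\sum_B\E_\Q\big[V_l(Z_t)^{-1};X_t\in B\big]\;\E_\Q\big[V_l(Z_t);X_t\in B\big]\le Ce^{C\delta/\epsilon},
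\end{equation}
where $B$ runs over the cubes that define the regular bins.

Fix a cube $B$ with center $x_B$. Let $Y^B$ be the frozen and uncontrolled fast motion, driven by the same Wiener process as $Z$:
\[
dY^B=\frac{1+\gamma}\delta F(x_B,Y^B)\,ds+\frac{\sqrt\epsilon}\delta\tau\,dW,\qquad Y^B_{k\epsilon}=y .
\]
The optimal control is bounded by $C$. So (\ref{Eq:Contr}) shows that, on $\{X_t\in B\}$,
\[
|Y_t-Y^B_t|\le C(1+I),\qquad I=\int_{k\epsilon}^t\frac{e^{-(t-s)/t_*}}{t_*}\,|X_t-X_s|\,ds .
\]
Put $\psi_B=v(t,x_B,Y^B_t)/\epsilon$ and $\bar\psi_B=\E_\Q\psi_B$. By Lemma \ref{L:Grad}, on $\{X_t\in B\}$,
\begin{equation}\label{Eq:Theta}
\big|\log V_l(Z_t)+\bar\psi_B\big|\le\Theta_B:=|\psi_B-\bar\psi_B|+C+C\frac\delta\epsilon(1+I).
\end{equation}

We bound the exponential moments of the two random terms. The optimal slow process has bounded drift and bounded $\sigma$. Hence $\E_\Q e^{\lambda|X_t-X_s|}\le Ce^{C\lambda+C\epsilon\lambda^2}$ for $\lambda\ge0$. The kernel in $I$ has mass at most one, so by Jensen's inequality the same bound holds for $\E_\Q e^{\lambda I}$. When $\lambda$ is a constant multiple of $\delta/\epsilon$, this is at most $Ce^{C\delta/\epsilon}$.

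Next, let $w(s,y')=\E_\Q[\psi_B\,|\,Y^B_s=y']$. Lemma \ref{L:Grad} and (\ref{Eq:Contr}) give $|\nabla w(s,\cdot)|\le C(\delta/\epsilon)e^{-(t-s)/t_*}$. The martingale $w(s,Y^B_s)$ goes from $\bar\psi_B$ to $\psi_B$, and its quadratic variation is at most
\[
\int_{k\epsilon}^t C\frac{\delta^2}{\epsilon^2}e^{-2(t-s)/t_*}\,\frac{\epsilon}{\delta^2}\,|\tau|^2\,ds\le C\frac{t_*}{\epsilon}\le C\frac\delta\epsilon .
\]
Only the operator norm of $\tau$ enters here. Thus $\E_\Q e^{4|\psi_B-\bar\psi_B|}\le2e^{C\delta/\epsilon}$. By the Cauchy-Schwarz inequality, $\E_\Q e^{2\Theta_B}\le Ce^{C\delta/\epsilon}$.

Using (\ref{Eq:Theta}) and the Cauchy-Schwarz inequality once more,
\[
\E_\Q\big[V_l(Z_t)^{\pm1};X_t\in B\big]\le e^{\mp\bar\psi_B}\,\Q(X_t\in B)^{1/2}\,\big(\E_\Q e^{2\Theta_B}\big)^{1/2}.
\]
The constants $\bar\psi_B$ cancel in the product. The term of (\ref{Eq:Goal}) indexed by $B$ is therefore at most $Ce^{C\delta/\epsilon}\Q(X_t\in B)$. Summing over $B$ proves (\ref{Eq:Goal}). \qed

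\subsection{Proof of Theorem \ref{T:Diss}(2)}
Let $L\ge1$, and let $h$ be the mollification at scale $\epsilon$ of $\min(L|x|,2\Lambda)$. For $\zeta\in\R^m$, put
\[
\theta_\zeta=\E e^{-h(X_T-\zeta)/\epsilon}.
\]
We show that for a suitable $L$, the number $\theta_\zeta$ is controlled by the probability of a ball of radius $\epsilon/\Lambda$ near $\zeta$.

\emph{Step 1: moving the target.} We claim that there is a constant $C_0$, independent of $L$, such that for $\epsilon\le L^{-2}$,
\begin{equation}\label{Eq:Shift}
\theta_{\zeta'}\le e^{C_0|\zeta'-\zeta|/\epsilon}\,\theta_\zeta\qquad\text{for all }\zeta,\zeta'.
\end{equation}
By iteration and symmetry, it suffices to compare $\zeta$ with $\zeta+e$ for $|e|\le1$. The matrix $\sigma^\dagger=\Pi\sigma^T(\sigma\Pi\sigma^T)^{-1}$ is bounded, and it satisfies $\sigma\sigma^\dagger=I$ and $\tau\sigma^\dagger=0$.

Let $Z$ be the optimal process from $(0,z_0)$ for the cost $h(\cdot-\zeta)$, with control $a$. Let $Z'$ start from the same point, with the same noise and the control
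\[
a'=a+\sigma^\dagger(Z')\Big[\bar c(Z)-\bar c(Z')+\big(\sigma(Z)-\sigma(Z')\big)a+\frac eT\Big].
\]
Then $\tau a'=\tau a$. With $D_s=\sup_{r\le s}|X_r-X'_r|$, this gives $|Y_s-Y'_s|\le\Lambda^2D_s$. Moreover,
\[
X'_s-X_s=\frac sTe+\sqrt\epsilon\int_0^s\big(\sigma(Z')-\sigma(Z)\big)dW .
\]
The inequalities of Doob and Gronwall give $\|D_T\|_2\le C|e|$ and $\E|X'_T-X_T-e|\le C\sqrt\epsilon\,|e|$.

We have $|a'-a|\le C(1+|a|)(\min(1,D_T)+|e|)$. So the running cost increases by at most $C(1+|a|^2)(D_T+|e|)$. The bound (\ref{Eq:Khas}) used only the supremum of $h$, and it gives $\|\int_0^T|a|^2ds\|_2\le C$ independently of $L$. Now (\ref{Eq:Verif}) yields
\[
-\epsilon\log\theta_{\zeta+e}\le-\epsilon\log\theta_\zeta+C(1+L\sqrt\epsilon)|e| ,
\]
which proves (\ref{Eq:Shift}). From now on $L=C_0+1$.

\emph{Step 2: comparison with a small ball.} For $\zeta\in\epsilon\mathbb Z^m$, let $B_\zeta$ be the cube of side $\epsilon$ centered at $\zeta$. By (\ref{Eq:Shift}),
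\[
\PP(X_T\in B_{\zeta'})\le C\theta_{\zeta'}\le Ce^{C_0|\zeta'-\zeta|/\epsilon}\theta_\zeta .
\]
Also $e^{-h(x)/\epsilon}\le C(e^{-L|x|/\epsilon}+e^{-2\Lambda/\epsilon})$. Summing over the cubes, we find constants $r$ and $C_1$ such that
\[
\E\big[e^{-h(X_T-\zeta)/\epsilon};|X_T-\zeta|>r\epsilon\big]\le\tfrac14\theta_\zeta+C_1e^{-2\Lambda/\epsilon}.
\]

Suppose that $\theta_\zeta\ge4C_1e^{-2\Lambda/\epsilon}$. Then the optimal process for $h(\cdot-\zeta)$ ends within $r\epsilon$ of $\zeta$ with probability at least $\frac12$. Its slow drift is bounded, by Lemma \ref{L:Grad} applied with a larger $\Lambda$. Hence $|X_{T-\epsilon}-\zeta|\le C\epsilon$ with probability at least $\frac14$.

Let $B'$ be a ball of radius $\epsilon/\Lambda$ centered within $(\Lambda+\sqrt m)\epsilon$ of $\zeta$. On the last time interval, after rescaling space and time by $\epsilon$, $X$ is an It\^o process with bounded coefficients and uniformly nondegenerate diffusion. The support theorem \cite[Section I.8]{Ba} gives $\Q(X_T\in B')\ge1/C$. On the other hand, $\Q(X_T\in B')\le\PP(X_T\in B')/\theta_\zeta$, because $h\ge0$. Whether or not $\theta_\zeta\ge4C_1e^{-2\Lambda/\epsilon}$, we have shown that
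\begin{equation}\label{Eq:Ball}
\theta_\zeta\le C\,\PP(X_T\in B')+Ce^{-2\Lambda/\epsilon}.
\end{equation}

\emph{Step 3: summation.} We use part (1) with a larger value of $\Lambda$. Choose a constant $R_1$ such that $\PP(|X_T-x_0|\ge R_1-2\Lambda)\le e^{-2\Lambda/\epsilon}$, and let
\[
h_1=\min\big(2\Lambda,\dist(\cdot,\{|x-x_0|\ge R_1\})\big).
\]
Then $\theta(h_1)\le2e^{-2\Lambda/\epsilon}$. So the part of $A$ outside the ball of radius $R_1$ around $x_0$ contributes at most $2\eta e^{-2\Lambda/\epsilon}$ to the standard deviation of $\hat\mu_K(1_A)$.

The rest of $A$ meets at most $C\epsilon^{-m}$ cubes $B_\zeta$. Since $1_{B_\zeta}\le Ce^{-h(\cdot-\zeta)/\epsilon}$, each of them contributes at most $C\eta\theta_\zeta$. Thickness provides, for each such cube, a ball $B'\subset A$ as in Step 2, and these balls have bounded overlap. By (\ref{Eq:Ball}) and Minkowski's inequality,
\[
\big(\Var\hat\mu_K(1_A)\big)^{1/2}\le C\eta\big(\PP(X_T\in A)+\epsilon^{-m}e^{-2\Lambda/\epsilon}\big)\le C\eta\,\PP(X_T\in A).
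\]
Replacing $\eta$ by $\eta/C$ completes the proof. \qed

\section{Lower bounds and the complexity of the problem}\label{S:Lower}

In this section $T=1$ and $\Lambda\ge1000$. A \emph{problem} consists of a system satisfying Condition \ref{C:Diss} and a function $h\in\mathcal H_\Lambda$. Algorithms may be randomized and adaptive, and all computation other than calls is free. They are required to succeed with probability at least $3/4$ on every problem of the given dimensions.

\begin{theorem}\label{T:Lower}
\begin{enumerate}
\item Let $52\epsilon\le\delta\le1/200$ and $n\ge n':=\lfloor\delta/(2\epsilon)\rfloor$. Every algorithm that computes $-\epsilon\log\theta(h)$ up to an additive error $1$ has cost at least $2^{n'-3}$.
\item For small $\epsilon$ and any $\delta$ and $n$, every algorithm that computes $\theta(h)$ within a factor $2$ has cost at least $c_m(\epsilon\log(1/\epsilon))^{-m}$, where $c_m>0$ depends only on $m$.
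\end{enumerate}
\end{theorem}

\begin{proof}
In both parts we take a base problem and modify it on one of many disjoint sets, in such a way that no answer is correct for both problems. The two runs of the algorithm can be coupled to agree until a call touches that set. If this happens with probability less than $1/4$ in the base problem, then with positive probability both runs succeed and agree. That is a contradiction.

(1) Take $z_0=0$, $b=0$, $\sigma=0$, $F=-y$, $G=0$ and $\tau=I$. Only the first slow coordinate and the first $n'$ fast coordinates will matter, so we may take $m=1$ and $n=n'$. Let $h(x)=410-x$ on $[0,410]$, extended by constants. The base problem has $c=0$, and thus $-\epsilon\log\theta(h)=410$.

A maximal set of points $y_i$ in the ball of radius $10$ with mutual distances at least $5$ has at least $2^{n'}$ elements, by a volume comparison. Let $\psi:\R^{n'}\to[0,1]$ be smooth and $2$-Lipschitz, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. Problem $i$ has $c(y)=410\,\psi(y-y_i)$.

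In problem $i$, use the constant control $a=(1+\gamma)y_i$, whose running cost is at most $200$. Under this control $Y-y_i$ is an Ornstein-Uhlenbeck process, and
\[
\int_0^1\E|Y_s-y_i|^2ds\le\int_0^1\Big(100e^{-2s/\delta}+\frac{n'\gamma}2\Big)ds\le\frac12 .
\]
So $Y$ spends, on average, at least half of the time within distance $1$ of $y_i$. Hence $\E h(X_1)\le205$. By (\ref{Eq:Verif}), which extends to Lipschitz $h$ by approximation, $-\epsilon\log\theta(h)\le405$.

The supports of the bumps lie in the ball of radius $12$ and are at distance at least $1$ from each other. An evaluation touches at most one of them. Consider a simulated path that has just touched a support. To reach another one, it must move a distance $1$ within time $\epsilon$. Until it has done so, its drift accounts for a displacement of at most $26\gamma\le\frac12$. By Doob's inequality, the noise accounts for $\frac12$ or more with probability at most $4n'\gamma^2\le\frac12$. Thus a call touches at most $2$ supports on average. If the cost is less than $2^{n'-3}$, some support is touched with probability less than $1/4$.

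(2) Let $X=\sqrt\epsilon\,W$, with an independent fast motion, and take $h_0(x)=1+\frac12(1-|x|^2)_+$ as the base problem. The function $h_0(x)+|x|^2/2$ equals $3/2$ on the unit ball and $1+|x|^2/2$ outside it.

Put $r=4m\epsilon\log(1/\epsilon)$. For a ball of radius $r$ and center $p$ inside the unit ball, let $h_p=h_0-(r-|x-p|)_+$. Integrating over the concentric ball of radius $r/2$ shows that $\theta(h_p)/\theta(h_0)$ is at least a constant multiple of
\[
r^me^{r/(2\epsilon)}=r^m\epsilon^{-2m}.
\]
This exceeds $4$ for small $\epsilon$. There are at least a constant multiple of $r^{-m}$ disjoint such balls, and each call evaluates $h$ in at most one of them.
\end{proof}

Let $\mathcal C(\epsilon,\delta)$ be the supremum over $n$ of the least cost of computing $\theta(h)$ within a factor $2$.

\begin{corollary}
There is a constant $C=C(\Lambda,m)$ such that, for $\epsilon\le1/C$ and $\delta\le1/200$,
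\[
C^{-1}\Big(\frac\delta\epsilon+\log\frac1\epsilon\Big)\le\log\mathcal C(\epsilon,\delta)\le C\Big(\frac\delta\epsilon+\log\frac1\epsilon\Big).
\]
In particular, $\mathcal C$ is polynomially bounded in $1/\epsilon$ if and only if $\delta=O(\epsilon\log(1/\epsilon))$.
\end{corollary}

\begin{proof}
For the upper bound, use Theorem \ref{T:Diss} with $\eta=1/4$ and Chebyshev's inequality. For the lower bound, take the larger of the two bounds in Theorem \ref{T:Lower}, or the second one alone if $\delta<52\epsilon$.
\end{proof}

\section{Periodic fast motion}\label{S:Per}

We now turn to periodic coefficients. The fast noise may be multiplicative and the singular drift of Regime 1 is allowed, but the constants depend on $n$. The \emph{refined bins} are obtained by cutting each regular bin further, dividing the fast torus into $\lceil\delta/\epsilon\rceil^n$ equal cubes.

\begin{theorem}\label{T:Per}
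Under Condition \ref{C:Per}, the conclusion of Theorem \ref{T:Diss}(1) holds with a constant $C=C(\Lambda,T,m,n)$. With the refined bins it holds as soon as $N\ge C\eta^{-2}\epsilon^{-1}$. Hence, in all three regimes, relative error $\eta$ is attained at cost
\[
O\big(\eta^{-2}\epsilon^{-m-2}\lceil\delta/\epsilon\rceil^n\big).
\]
\end{theorem}

The proof rests on a Harnack inequality that is uniform in $\gamma$. In this section we work with the rescaled process
\[
Z_t=\big(X_{\epsilon t}/\epsilon,\ \delta Y_{\epsilon t}/\epsilon\big)\quad\text{on}\quad E=\R^m\times(\R/\gamma^{-1}\mathbb Z)^n .
\]
Let $d$ be the flat metric of $E$ and $P_t$ the semigroup of $Z$. The diffusion matrix of $Z$ is $\Sigma\Sigma^T$, and its drift is $\gamma(b,f)+(c,g)$.

Put $\varrho=(2\Lambda+\sqrt n)/\gamma$. If $\varrho\ge1/100$, the drift is bounded by $C$. If $\varrho<1/100$, define for $z=(x,y)\in E$
\[
\xi(z)=x+\gamma^{-1}\chi(\epsilon x,\gamma y).
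\]
Then $d(z,z')$ and $|\xi(z)-\xi(z')|$ differ by at most $\varrho$. In It\^o's formula for $\xi(Z_t)$, the terms of order $\gamma$ cancel by the equation for $\chi$. So $\xi(Z_t)$ has bounded drift. Its diffusion coefficient is $(I+\delta\nabla_x\chi,\nabla_y\chi)\Sigma$, which is bounded, and uniformly nondegenerate because $\delta\Lambda\le1/2$. In both cases,
\begin{equation}\label{Eq:Exp}
\sup_z\E_z\,e^{\lambda d(z,Z_1)}\le C_\lambda\qquad\text{for every }\lambda\ge0 .
\end{equation}

We use two results of Krylov and Safonov \cite{KS79,KS80}; see \cite{Kr} for the power law in the second. The constants depend only on the dimension and on the stated bounds.

\smallskip
\noindent(KS1) For a uniformly elliptic operator with drift bounded by $C/r$, a nonnegative solution $U$ of the backward equation in $[t,t+2r^2)\times B(z,4r)$ satisfies $U(t+r^2,z')\le C'U(t,z)$ for $|z'-z|\le r$.

\smallskip
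\noindent(KS2) Let $\xi_t$ be an It\^o process in $\R^m$ with bounded coefficients and uniformly nondegenerate diffusion. Let $s\le1$ and let $\Gamma\subset[s^2/2,3s^2/2]\times\bar B(\xi_0,2s)$ be compact. Then $(t,\xi_t)$ hits $\Gamma$ before $\xi$ leaves $B(\xi_0,3s)$ with probability at least $c(|\Gamma|s^{-m-2})^\alpha$, for some $c,\alpha>0$.

\smallskip
The second statement is often given for Markov diffusions. The version for It\^o processes follows by applying It\^o's formula to the solution of the extremal Pucci equation whose source approximates $1_\Gamma$.

\begin{proposition}\label{P:Harnack}
For bounded continuous $\varphi\ge0$, $s\ge1$ and $d(z,z')\le1$, we have $P_s\varphi(z')\le CP_{s+1}\varphi(z)$.
\end{proposition}

\begin{proof}
The function $U(t,\cdot)=P_{s+1-t}\varphi$ is a bounded solution of the backward equation on $[0,2)\times E$. After adding a small constant and normalizing, we may assume that $U(0,z)=1$. We must bound $U(1,z')$. If $\varrho\ge1/100$, this is (KS1) on the universal cover of $E$.

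Let $\varrho<1/100$. We run the Krylov-Safonov growth argument in the slow variable alone. Define the continuous function
\[
\bar U(t,x)=\max\{U(t,(x',y')):|x'-x|\le\Lambda/\gamma,\ y'\text{ arbitrary}\}.
\]
Since $\varrho(1+\gamma)\le C$, (KS1) applies at scale $\varrho$. For $w\in E$ and $t\le3/2$ we get
\begin{equation}\label{Eq:Fibre}
U(t,w)\le\bar U(t,\xi(w)),\qquad\bar U(t+\varrho^2,\xi(w))\le CU(t,w).
\end{equation}
Let $\Gamma_\ell$ be the set of $(t,x)\in[\frac12,\frac32]\times\bar B(\xi(z),2)$ where $\bar U(t+\varrho^2,x)\ge\ell$. Stop the martingale $U(t,Z_t)$, started from $z$, when $(t,\xi(Z_t))$ hits $\Gamma_\ell$. By (\ref{Eq:Fibre}) and (KS2) we have $1\ge C^{-1}\ell\,|\Gamma_\ell|^\alpha$, that is, $|\Gamma_\ell|\le C\ell^{-1/\alpha}$.

Now suppose that $U(t_1,z_1)=\ell$, where $t_1\in[1,\frac54]$ and $|\xi(z_1)-\xi(z)|\le\frac32$. Put $r=C_2\ell^{-1/(\alpha(m+2))}$, and assume that $\ell$ is so large that $r\le1/10$. If $C_2$ is large, the bound on $|\Gamma_{\ell/2}|$ shows that $\bar U\le\ell/2$ on at least half of the cylinder
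\[
[t_1+r^2/2,\,t_1+3r^2/2]\times\bar B(\xi(z_1),2r).
\]
Start the process from $(t_1,z_1)$. By (KS2), it reaches this half before $\xi$ moves by $3r$ with probability at least a constant $p\in(0,1)$. By (\ref{Eq:Fibre}), $U\le\ell/2$ when it does. Optional stopping then produces a point $(t_2,z_2)$ with
\[
t_1\le t_2\le t_1+2r^2,\qquad|\xi(z_2)-\xi(z_1)|\le3r,\qquad U(t_2,z_2)\ge\frac{1-p/2}{1-p}\,\ell\ge\Big(1+\frac p2\Big)\ell .
\]

Iterate this step from $(1,z')$. The radii decrease geometrically. If $U(1,z')$ exceeds a large constant, their sum is at most $1/10$, and the iteration continues forever. This contradicts the boundedness of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Per}]
Let $V_K=e^{-h/\epsilon}$, viewed as a function on $E$, and let $V_k=P_{K-k}V_K$ for $-1\le k\le K$. The function $\log V_K$ is $\Lambda$-Lipschitz. By (\ref{Eq:Exp}) and Jensen's inequality, $C^{-1}V_K\le P_1V_K\le CV_K$. Applying the semigroup gives $C^{-1}V_k\le V_{k-1}\le CV_k$ for $0\le k\le K$.

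For $0\le k<K$ and $d(z,z')\le1$, Proposition \ref{P:Harnack} now yields $V_k(z')\le CV_{k-1}(z)\le CV_k(z)$. Chaining along a geodesic, we get
\[
V_k(z')\le e^{C(1+d(z,z'))}V_k(z)\qquad\text{for all }z,z'\text{ and }0\le k\le K .
\]
Together with (\ref{Eq:Exp}), this gives $P_1(V_{l+1}^2)\le CV_l^2$.

A regular bin has diameter at most $C(1+\delta/\epsilon)$ in $E$, and a refined bin has diameter at most $C$. For $w,w'$ in the same bin we therefore have $P_1(V_{l+1}^2)(w)\le\mathcal MV_l(w)V_l(w')$, with $\mathcal M=Ce^{C\delta/\epsilon}$ and $\mathcal M=C$ respectively. So the left side of (\ref{Eq:Key}) is at most
\[
\mathcal M\sum_B\big(P_{l-k}(1_BV_l)(z)\big)^2\le\mathcal MV_k(z)^2 .
\]
Finally, (\ref{Eq:Exp}) shows that the probability of $O$ at any step is at most $C^Ke^{-R/\epsilon}$, which is at most $e^{-2\Lambda/\epsilon}$ for large $R$. Lemma \ref{L:Var} completes the proof.
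\end{proof}

\begin{remark}
Theorem \ref{T:Diss}(1) and Theorem \ref{T:Per} also apply to an arbitrary Borel set $A$, with $\Phi=1_A$ and $h=\min(L\dist(\cdot,A),M)$. For any fixed $L$ and $M$, the standard deviation is then at most
\[
\eta\big(\PP(\dist(X_T,A)\le M/L)+e^{-M/\epsilon}\big).
\]
\end{remark}

\section{Examples}\label{S:Examples}

\subsection{A fast reaction-diffusion equation}
Let $Y$ be the Galerkin approximation with $n$ modes of
\[
\partial_tY=\frac{1+\gamma}\delta\,\partial_r^2Y+\frac1\delta\,\varphi(X,Y)+\frac{\sqrt\epsilon}\delta\,\dot B,\qquad r\in(0,1),
\]
with Dirichlet boundary conditions and space-time white noise $\dot B$. The reaction term $\varphi$ is smooth with $\varphi$ and its derivatives bounded, and it may create several stable profiles. Let the slow drift and $\sigma$ be smooth, bounded and Lipschitz on $\R^m\times L^2(0,1)$.

Condition \ref{C:Diss} holds uniformly in $n$, with $F$ the Laplacian and $\tau G$ the projection of $\varphi$. In Regime 2 the cell problem is an ergodic HJB equation in $n$ variables. Theorem \ref{T:Diss} gives relative error $\eta$ with $O(\eta^{-2}\epsilon^{-m-2})$ calls, however fine the discretization.

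\subsection{Fast mean reverting volatility}
In the model of \cite[Section 6.2]{S13}, we have $b=g=0$, the drift $f$ is of Ornstein-Uhlenbeck type, and $\tau=(\rho,\sqrt{1-\rho^2})$. The importance sampling scheme given there for Regime 2 needs a cell problem for which no closed form solution is provided.

If the volatility and the slow drift are smooth, bounded and Lipschitz, then Condition \ref{C:Diss} holds in Regimes 1 and 2, with $F=\gamma f/(1+\gamma)$ and $G=0$. Condition \ref{C:Own} holds if $|\rho|<1$ and the volatility is bounded away from zero. Tail probabilities are then estimated with relative error $\eta$ at cost $O(\eta^{-2}\epsilon^{-3})$.

\subsection{The Langevin equation in a rough potential}
Consider
\[
dX=\Big[-\frac\epsilon\delta\nabla Q\Big(\frac X\delta\Big)+c(X)\Big]ds+\sqrt{2\epsilon}\,dW ,
\]
where $Q$ and $c$ are bounded and smooth, and $\nabla Q$ is bounded. We treat $X$ as the only variable. The rescaled generator is $e^{q}\nabla\cdot(e^{-q}\nabla)+c\cdot\nabla$, with $q=Q(\gamma\,\cdot)$.

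For such operators, the parabolic Harnack inequality and Gaussian upper bounds hold at unit scale, with constants that depend only on $m$, $\sup|Q|$ and $\sup|c|$ \cite{SC,No}. They give Proposition \ref{P:Harnack} and (\ref{Eq:Exp}), and nothing else was used in the proof of Theorem \ref{T:Per}. The cost is therefore $O(\eta^{-2}\epsilon^{-m-2})$ in every regime, without any periodicity or stationarity of $Q$.

\section{Conclusions}

For the systems of Condition \ref{C:Diss}, the difficulty of rare event simulation is governed by the slow dimension and by $\delta/\epsilon$. In Regimes 1 and 2, a particle method that never looks at the fast variable has polynomial cost, whatever the fast dimension. Deep in Regime 3, no method has polynomial cost uniformly in the fast dimension.

We have not closed the gap between the exponents $m$ and $m+2$, and we have made no attempt to optimize the constants, which can be large. It also remains open whether the dimension-free bound holds with multiplicative fast noise, or with the singular slow drift of Regime 1.

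\end{document}
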